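\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\k{\ensuremath{\mathbf{k}}}
\def\M{\mathbb{M}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\cB{\mathcal{B}}
\def\sm{\mathrm{sm}}
\def\HK{\mathrm{HK}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Approximate realizations and the Bergman fan]{Approximate realizations of matroids and the Bergman fan}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The proof by Huh and Katz of log-concavity for realizable matroids applies to any matroid whose Bergman class is a limit of multiples of classes of irreducible varieties. We show that if the varieties are transverse to the coordinate flats, then such a limit exists only when the matroid is realizable. This holds in every rank and over every algebraically closed field. It follows from a linearization theorem: approximate incidences among hyperplane sections of a smooth projective variety are exact incidences of a configuration of vectors, with a tolerance independent of the variety. The proof constructs linear relations of small degree among Frobenius powers.
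\end{abstract}

\maketitle

\section{Introduction}

In \cite{HK}, Huh and Katz proved that the characteristic polynomial of a realizable matroid has log-concave coefficients. Let $\M$ be a loopless matroid of rank $r+1\ge2$ on $E=\{0,\dots,n\}$. They wrote the coefficients of the reduced characteristic polynomial as intersection numbers of the Bergman fan $\Delta_\M$ on the permutohedral variety. Realizability enters their proof once, to supply an irreducible variety of class $\Delta_\M$, and they left open whether this step could be carried out for other matroids. Log-concavity has since been proved for all matroids by Adiprasito-Huh-Katz \cite{AHK}, without any variety. The purpose of this paper is to study how far the geometric argument itself reaches.

The Khovanskii-Teissier inequality is preserved under scaling and under limits. It is therefore enough for $\Delta_\M$ to be a limit of positive multiples of classes of irreducible varieties, and Huh raised the question of which matroids have this property \cite{Thesis}. Without the limit, the obstructions are known. The class $\Delta_\M$ itself is that of an irreducible variety only if $\M$ is realizable \cite{KP,Thesis}. A multiple of $\Delta_\M$ is such a class only if $\M$ is algebraic \cite{Yu}, which in characteristic $0$ again means realizable \cite{Ingleton}. These arguments start from an exact algebraic dependence for each circuit, and an approximating variety need not have any.

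We answer the question for varieties that meet the flats as a linear space does. Let $\k$ be an algebraically closed field. For $I\subset E$, let $H_I\subset\P^n$ be the coordinate flat on which $z_i=0$ for $i\in I$. We say that an irreducible $r$-dimensional variety $V\subset\P^n$ is \emph{proper for $\M$} if $\dim(V\cap H_I)=r-|I|$ for every independent set $I$ with $1\le|I|\le r$. In this case, let $\nu(V)$ be the least number such that, for each such $I$, the generically reduced components of the scheme $V\cap H_I$ have total degree at least $(1-\nu(V))\deg V$. We say that $V$ is \emph{transverse} if $\nu(V)=0$. Write $\widetilde V$ for the strict transform of $V$ in the permutohedral variety.

\begin{theorem}\label{t:bergman}
The matroid $\M$ is realizable over $\k$ if and only if $\Delta_\M$ is a limit of positive multiples of classes $[\widetilde V_j]$ with each $V_j$ transverse. More precisely, if $\M$ is not realizable over $\k$, the $V_j$ are proper for $\M$, and positive multiples of $[\widetilde V_j]$ converge to $\Delta_\M$, then
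\[
\liminf_{j\to\infty}\ \nu(V_j)\ \ge\ \big(2r(n-r+1)\big)^{-r}.
\]
\end{theorem}

We deduce this from a statement about arbitrary varieties. Let $X\subset\P^N$ be irreducible of dimension $r\ge1$ and degree $h$, with smooth locus $X_\sm$. Let $f_0,\dots,f_n$ be linear forms, $n\ge r$, and now write $H_I$ for the common zeros of the $f_i$ with $i\in I$. For a set $B\subset E$ of size $r+1$, let $b_B$ be the degree of the rational map
\[
(f_e)_{e\in B}:X\dashrightarrow\P^r,
\]
with $b_B=0$ if the map is not dominant. A set $C\subset E$ of size $s+1$, where $1\le s\le r$, is \emph{admissible} if it has a subset $I$ of size $s$ with $\dim(X\cap H_I)=r-s$. For such a set, let $c_C$ be the degree of the $(r-s)$-dimensional part of the scheme $X_\sm\cap H_C$, counted with lengths. Both $b_B$ and $c_C$ lie between $0$ and $h$. If $X$ is a linear space, then $b_B=h$ says that $B$ is independent and $c_C=h$ says that $C$ is dependent.

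\begin{theorem}\label{t:linear}
Let $\delta\ge0$. There are vectors $v_0,\dots,v_n\in\k^{r+1}$ such that
\begin{enumerate}
\item $(v_e)_{e\in C}$ is dependent for each admissible $C$ with $c_C\ge(1-\delta)h$, and
\item $(v_e)_{e\in B}$ is a basis for each $B$ with $b_B>2r(n-r+1)\,\delta^{1/r}h$.
\end{enumerate}
\end{theorem}

The bound depends on neither $X$ nor $h$. Thus every incidence theorem of projective geometry over $\k$ has an approximate form for hyperplane sections of all smooth projective varieties. This is in contrast with almost multilinear representability, another approximate notion, which admits many non-realizable matroids \cite{KY}.

Let us describe the proof. Suppose that $f_e$ vanishes on most of a complete intersection $X\cap H_I$. One would like a form $A$ of small degree that vanishes on the remainder, so that $Af_e$ lies in the ideal of the $f_i$. There may be no forms of small degree on $X$. In characteristic $p$, however, we may replace each $f_i$ by $f_i^q$ for a large power $q$ of $p$. At smooth points, this multiplies all the relevant lengths by the same factor, and there are now many forms whose degree is small compared with $q$. We obtain linear relations among the $f_i^q$ over the function field of $X$. By Cramer's rule, their consequences again have small degree, and B\'ezout's theorem shows that no relation of small degree is supported on a set $B$ with $b_B$ large. The relations therefore define the required configuration. Characteristic $0$ follows by reduction modulo $p$.

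The idea of converting intersection conditions into syzygies goes back to Noether's theorem and the Cayley-Bacharach theorems \cite{EGH,GH}; on surfaces it underlies Reider's method \cite{Reider}. Relations among Frobenius powers with a multiplier of small order come from the theory of tight closure of Hochster-Huneke \cite{HH90,HH91}. For other constraints on the classes of irreducible varieties, see \cite{Volume,HMWX}.

Our answer to Huh's question is partial. We do not know whether Theorem \ref{t:bergman} holds without transversality. The class of a variety records Samuel multiplicities along the flats, while our argument requires Hilbert-Kunz multiplicities, and the two can differ by a definite factor. In characteristic $p$, we prove the Hilbert-Kunz statement with no restriction on singularities in Theorem \ref{t:hk}.

\section{Matroids}

A matroid of rank $r+1$ is determined by its circuits of size at most $r+1$: a set of size $r+1$ is a basis exactly when it contains none of them. We will realize a matroid by giving one linear relation for each of these circuits.

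Let $R=\bigoplus_{a\ge0}R_a$ be a graded domain with $R_0=\k$, and let $x_0,\dots,x_n\in R$ be homogeneous elements of the same degree.

\begin{definition}
A \emph{relation of degree $a$} among the $x_e$ is a nonzero vector $(A_e)\in R_a^E$ with $\sum_eA_ex_e=0$. It is \emph{supported on $T\subset E$} if $A_e=0$ for $e\notin T$.
\end{definition}

\begin{proposition}\label{p:cramer}
Let $\cC$ be a family of subsets of $E$, and let $\cB$ be a family of subsets of size $r+1$. Suppose that each $C\in\cC$ supports a relation of degree $a$, and that no $B\in\cB$ supports a relation of degree at most $(n-r+1)a$. Then there are vectors $v_e\in\k^{r+1}$ for which every member of $\cC$ is dependent and every member of $\cB$ is a basis.
\end{proposition}

\begin{proof}
Let $K$ be the fraction field of $R$. Choose a relation of degree $a$ on each $C\in\cC$, and let $W\subset K^E$ be their span. We claim that $W$ contains no nonzero vector supported on a set $B\in\cB$.

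Suppose that it does, and choose a basis of $W$ from among the given relations. The restrictions of the basis vectors to $E\setminus B$ are then dependent. Let $\rho_1,\dots,\rho_j$ be basis vectors whose restrictions form a minimal dependent set. Since $|E\setminus B|=n-r$, we have $j\le n-r+1$. By Cramer's rule, the dependence can be written as
\[
\big(D_1\rho_1+\cdots+D_j\rho_j\big)\big|_{E\setminus B}=0,
\]
where the $D_i$ are, up to sign, minors of size $j-1$, not all zero. The vector $\sum_iD_i\rho_i$ is nonzero because the $\rho_i$ are independent. It is a relation of degree $ja$ supported on $B$, a contradiction.

Consider the images of the standard basis vectors in $K^E/W$. Each $C\in\cC$ is dependent, and by the claim each $B\in\cB$ is independent. Because $K$ is infinite, a general linear map $K^E/W\to K^{r+1}$ preserves both properties. These properties are the vanishing and non-vanishing of certain minors. By the Nullstellensatz, they can also be achieved over $\k$.
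\end{proof}

\section{Multiplicities}

We recall the facts about multiplicities that we need. Let $(\O,\mathfrak m)$ be a Noetherian local ring of dimension $s$, and let $J$ be an $\mathfrak m$-primary ideal. Write $\ell$ for length and $e(J)$ for the Samuel multiplicity. If $J\subset J'\subset\mathfrak m$, then $e(J')\le e(J)$. If $\O$ is Cohen-Macaulay and $g_1,\dots,g_s$ is a system of parameters, then $e(g_1,\dots,g_s)=\ell(\O/(g_1,\dots,g_s))$ and
\begin{equation}\label{e:cm}
\ell\big(\O/(g_1^{a_1},\dots,g_s^{a_s})\big)=a_1\cdots a_s\,\ell\big(\O/(g_1,\dots,g_s)\big).
\end{equation}

Suppose that $\O$ has characteristic $p$. The letter $q$ will always denote a power of $p$, and $J^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $J$. By a theorem of Monsky \cite{Monsky}, the \emph{Hilbert-Kunz multiplicity}
\[
e_\HK(J)=\lim_{q\to\infty}q^{-s}\,\ell\big(\O/J^{[q]}\big)
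\]
exists. If $\O$ is regular, then the Frobenius map is flat by a theorem of Kunz \cite{Kunz}, and so
\begin{equation}\label{e:kunz}
e_\HK(J)=\ell(\O/J).
\end{equation}

Let $X$ and $f_0,\dots,f_n$ be as in the introduction, and write $f_T=(f_e)_{e\in T}$.

\begin{definition}
Suppose that $\k$ has characteristic $p$. For an admissible set $C$ of size $s+1$, let
\[
c_C^\HK=\sum_Ze_\HK\big(f_C\,\O_{X,Z}\big)\deg Z,
\]
where the sum is over the $(r-s)$-dimensional components $Z$ of $X\cap H_C$.
\end{definition}

Keeping only the components that meet $X_\sm$ and applying \eqref{e:kunz}, we see that
\begin{equation}\label{e:compare}
c_C^\HK\ge c_C.
\end{equation}

We use two forms of B\'ezout's theorem \cite[Sections 8.4 and 12.3]{Fulton}. If $X\cap H_I$ has dimension $r-|I|$, then
\begin{equation}\label{e:bezout}
\sum_Ze\big(f_I\,\O_{X,Z}\big)\deg Z=h,
\end{equation}
where $Z$ ranges over its components. Also, if $r$ hypersurfaces have degrees $a_1,\dots,a_r$, then the intersection multiplicities at the isolated points of their intersection with $X$ add up to at most $a_1\cdots a_rh$.

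\section{Bergman fans}

We follow the notation of \cite{HK}. Let $e_0,\dots,e_n$ be the images of the standard basis vectors in $\R^E/\R(1,\dots,1)$. The \emph{Bergman fan} $\Delta_\M$ has a cone for each flag of nonempty proper flats of $\M$, spanned by the vectors $\sum_{i\in F}e_i$ for $F$ in the flag \cite{AK}. With weight $1$ on each maximal cone, it is a Minkowski weight, and so it defines an $r$-dimensional class on the permutohedral variety. If a linear space $V\subset\P^n$ realizes $\M$, then this class is $[\widetilde V]$.

For $T\subset E$ with $|T|\ge2$, the projection of $\P^n$ to the coordinates in $T$ is a morphism on the permutohedral variety. Let $\alpha_T$ be the pull-back of the hyperplane class, and put $\alpha=\alpha_E$. The following is a special case of the formula of Backman-Eur-Simpson.

\begin{lemma}\cite{BES}\label{l:bes}
If $|T|=s+1$ with $1\le s\le r$, then $\deg(\alpha_T^s\,\alpha^{r-s}\cap\Delta_\M)$ is $1$ when $T$ is independent and $0$ otherwise. Moreover, $\deg(\alpha^r\cap\Delta_\M)=1$.
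\end{lemma}

Let $V\subset\P^n$ be proper for $\M$ and of degree $h$. We define $b_B$ and $c_C$ by taking $X=V$ and $f_e=z_e$. Every circuit of $\M$ of size at most $r+1$ is admissible. By the projection formula,
\begin{equation}\label{e:basis}
\deg\big(\alpha^r\cap[\widetilde V]\big)=h,\qquad \deg\big(\alpha_B^r\cap[\widetilde V]\big)=b_B.
\end{equation}
The next proposition compares $c_C$ with an intersection number.

\begin{proposition}\label{p:circuit}
If $C$ is a circuit of $\M$ of size $s+1\le r+1$, then
\[
h-c_C\ \le\ \deg\big(\alpha_C^s\,\alpha^{r-s}\cap[\widetilde V]\big)+\nu(V)\,h.
\]
\end{proposition}

\begin{proof}
On the blowup of $V$ along $V\cap H_C$, we have $\alpha_C=\alpha-D$, where $D$ is the exceptional divisor. The center has dimension at most $r-s$, so $D^j\alpha^{r-j}=0$ for $1\le j<s$. The push-forward of $(-1)^{s-1}D^s$ is the $(r-s)$-dimensional part of the Segre class of the center, whose coefficients are Samuel multiplicities \cite[Section 4.3]{Fulton}. Therefore,
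\[
h-\deg\big(\alpha_C^s\,\alpha^{r-s}\cap[\widetilde V]\big)=\sum_Ze\big(z_C\,\O_{V,Z}\big)\deg Z,
\]
where the sum is over the $(r-s)$-dimensional components of $V\cap H_C$.

Remove one element from $C$ to obtain an independent set $I$. Each $Z$ above is a component of $V\cap H_I$. If $V\cap H_I$ is generically reduced along $Z$, then the $s$ elements $z_I$ generate the maximal ideal of $\O_{V,Z}$. This ring is then regular, and $Z$ contributes $\deg Z$ both to the sum and to $c_C$. For the other components, we use $e(z_C\O_{V,Z})\le e(z_I\O_{V,Z})$. By \eqref{e:bezout} and the definition of $\nu(V)$, they contribute at most $\nu(V)h$ in total.
\end{proof}

\begin{example}
The last term in Proposition \ref{p:circuit} cannot be omitted. Let $m\ge2$ be invertible in $\k$, and let $V\subset\P^3$ be the cone $z_0^m+z_1^m+z_2^m=0$. Its class is $m\Delta_\M$, where $\M$ has the single circuit $C=\{0,1,2\}$. The only point of $V\cap H_C$ is the singular point of $V$. Hence $c_C=0$ and $\nu(V)=1$.
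\end{example}

\section{Relations among Frobenius powers}

In this section, $\k$ has characteristic $p>0$, and $R$ is the homogeneous coordinate ring of $X$. It is a graded domain of dimension $r+1$ and multiplicity $h$. All relations are among the elements $f_0^q,\dots,f_n^q$. We first construct relations of small degree.

\begin{proposition}\label{p:upper}
Let $C$ be admissible, and suppose that $c_C^\HK\ge(1-\delta)h$. If $2r\delta^{1/r}<\eta\le1$, then $C$ supports a relation of degree $\lfloor\eta q\rfloor$ for all sufficiently large $q$.
\end{proposition}

\begin{proof}
Write $C=I\cup\{e\}$, where $|I|=s$ and $\dim(X\cap H_I)=r-s$. Choose linear forms $y_0,\dots,y_{r-s}$ that complete $f_I$ to a system of parameters of $R$, and put
\[
S=\k[f_I,y_0,\dots,y_{r-s}],\qquad P=\k[y_0,\dots,y_{r-s}].
\]
These are polynomial rings, and $R$ is a finite $S$-module of rank $h$. Choose a graded free $S$-submodule $F\subset R$ of rank $h$, and a nonzero homogeneous $g\in S$ with $gR\subset F$. Let $\gamma$ be the degree of $g$. Write $f_I^{[q]}$ and $f_C^{[q]}$ for the ideals generated by the corresponding $q$-th powers.

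We first bound the rank over $P$ of the module
\[
N_q=f_C^{[q]}R\big/f_I^{[q]}R.
\]
The module $F/f_I^{[q]}F$ is free over $P$ of rank $hq^s$. The quotient $R/F$ is a finite module over $S/(g)$, and $S/(g,f_I^{[q]})$ has rank $O(q^{s-1})$ over $P$. To see the latter, regard $g$ as a polynomial in $f_I$ over the fraction field of $P$, and count the monomials with all exponents less than $q$ that are not divisible by its leading monomial. Consequently,
\[
\rk_P\big(R/f_I^{[q]}R\big)\le hq^s+O(q^{s-1}).
\]
The rank over $P$ of a finite graded $R/f_I^{[q]}R$-module is its multiplicity in dimension $r-s+1$. By the associativity formula,
\[
\rk_P\big(R/f_C^{[q]}R\big)=\sum_Z\ell\big(\O_{X,Z}/f_C^{[q]}\O_{X,Z}\big)\deg Z=\big(c_C^\HK+o(1)\big)q^s.
\]
Subtracting, we obtain
\begin{equation}\label{e:rank}
\rk_PN_q\le\big(\delta h+o(1)\big)q^s.
\end{equation}

Now consider the $S$-linear map
\[
\varphi:R\longrightarrow F/f_I^{[q]}F,\qquad u\longmapsto guf_e^q.
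\]
If $uf_e^q\in f_I^{[q]}R$, then $guf_e^q\in f_I^{[q]}F$. Hence the image of $\varphi$ is a quotient of $N_q$, and its rank $\rho$ over $P$ satisfies the bound \eqref{e:rank}. The target of $\varphi$ is a free $P$-module generated in non-negative degrees. A submodule of rank $\rho$ projects injectively to $\rho$ suitably chosen free summands, so its part of degree $j$ has dimension at most $\rho\binom{j+r-s}{r-s}$. Taking $a=\lfloor\eta q\rfloor-\gamma$, we find
\[
\dim\varphi(R_a)\le\rho\binom{a+q+\gamma+r-s}{r-s}\le\left(\frac{\delta(1+\eta)^{r-s}}{(r-s)!}+o(1)\right)hq^r.
\]
On the other hand,
\[
\dim R_a=\left(\frac{\eta^r}{r!}+o(1)\right)hq^r.
\]
Since $\eta^r>(2r)^r\delta\ge r!\,2^r\delta$ and $1+\eta\le2$, there is a nonzero $u\in R_a$ with $\varphi(u)=0$ for all large $q$. Then $guf_e^q\in f_I^{[q]}R$, and $gu$ is a nonzero element of degree $\lfloor\eta q\rfloor$. This is the required relation.
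\end{proof}

The bound in the other direction holds for every $q$.

\begin{proposition}\label{p:lower}
If a set $B$ of size $r+1$ supports a relation of degree $a$, then
\[
q\,b_B\le a\,h.
\]
\end{proposition}

\begin{proof}
We may suppose that $B=\{0,\dots,r\}$ and $b_B>0$. Let $\sum_{i\in B}A_if_i^q=0$ be the relation. Over a dense open subset of $\P^r$, the map $f_B:X\setminus H_B\to\P^r$ is finite and flat of degree $b_B$, and its fibers lie in $X_\sm$. Choose a point $(1:t_1:\cdots:t_r)$ of this subset such that
\[
A=A_0+t_1^qA_1+\cdots+t_r^qA_r
\]
is nonzero. This is possible because the $A_i$ are not all zero. Put $g_i=f_i-t_if_0$. Since the Frobenius map is additive, the relation becomes
\[
Af_0^q+A_1g_1^q+\cdots+A_rg_r^q=0.
\]

Let $x$ range over the fiber above the chosen point, and write $\O_x=\O_{X,x}$. Each $\O_x$ is regular, $f_0$ does not vanish at $x$, and $g_1,\dots,g_r$ is a system of parameters. We have
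\[
A\in(g_1^q,\dots,g_r^q)\O_x,\qquad\sum_x\ell\big(\O_x/(g_1,\dots,g_r)\big)=b_B.
\]
An invertible $\k$-linear change of the $g_i$ affects neither of these statements. Since $A\ne0$ in the domain $\O_x$, after a general such change, $g_1,\dots,g_{r-1},A$ is a system of parameters at every $x$. By \eqref{e:cm} and B\'ezout's theorem,
\begin{eqnarray*}
q^rb_B&=&\sum_x\ell\big(\O_x/(g_1^q,\dots,g_r^q)\big)\\
&\le&\sum_x\ell\big(\O_x/(g_1^q,\dots,g_{r-1}^q,A)\big)\\
&=&q^{r-1}\sum_x\ell\big(\O_x/(g_1,\dots,g_{r-1},A)\big)\ \le\ q^{r-1}ah.
\end{eqnarray*}
\end{proof}

\section{Realizability}

In this section we combine the two bounds, first in characteristic $p$.

\begin{theorem}\label{t:hk}
Suppose that $\k$ has characteristic $p>0$, and let $\delta\ge0$. There are vectors $v_0,\dots,v_n\in\k^{r+1}$ for which every admissible $C$ with $c_C^\HK\ge(1-\delta)h$ is dependent, and every $B$ with $b_B>2r(n-r+1)\delta^{1/r}h$ is a basis.
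\end{theorem}

\begin{proof}
Let $\cC$ and $\cB$ be the two families of sets in the statement. If $\cB$ is empty, we take all $v_e=0$. Otherwise, choose $\eta$ with
\[
2r\delta^{1/r}<\eta<\min_{B\in\cB}\frac{b_B}{(n-r+1)h}\le1.
\]
By Proposition \ref{p:upper}, for large $q$, each $C\in\cC$ supports a relation of degree $a=\lfloor\eta q\rfloor$ among the $f_e^q$. By Proposition \ref{p:lower}, a relation supported on $B\in\cB$ has degree at least $qb_B/h$, which exceeds $(n-r+1)a$. Now Proposition \ref{p:cramer} applies with $x_e=f_e^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:linear}]
In characteristic $p$, this follows from Theorem \ref{t:hk} and \eqref{e:compare}. Suppose that $\k$ has characteristic $0$, and let $\cC$ and $\cB$ be the families of sets in (1) and (2). For $C\in\cC$, let $Y_C$ be the scheme-theoretic closure of $X_\sm\cap H_C$.

Choose a finitely generated subring $\Lambda\subset\k$ over which $X$, the $f_e$, and the $Y_C$ are defined. By generic flatness and constructibility \cite[Section 9]{EGA}, after inverting one element of $\Lambda$, the following hold for every geometric fiber $X_t$.
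\begin{enumerate}
\item[(a)] $X_t$ is integral of dimension $r$ and degree $h$, and each $C\in\cC$ is admissible on $X_t$.
\item[(b)] For $B\in\cB$, the map $f_B$ is finite and flat of degree $b_B$ over a dense open subset of $\P^r$.
\item[(c)] For $C\in\cC$ of size $s+1$, the subscheme $Y_{C,t}\subset X_t\cap H_C$ has the same Hilbert polynomial as $Y_C$, and it meets the singular locus of $X_t$ in dimension less than $r-s$.
\end{enumerate}
Thus $b_B$ is unchanged on $X_t$ and $c_C$ does not decrease. The ring $\Lambda$ has residue fields of all but finitely many prime characteristics. In each of these characteristics, there is therefore a configuration with the members of $\cC$ dependent and the members of $\cB$ bases. Such configurations are the points of a scheme of finite type over $\Z$. Its image in $\Spec\Z$ is constructible and infinite, so it contains the generic point; this is Rado's argument \cite{Rado}. Hence the scheme has a point over $\k$.
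\end{proof}

\begin{example}
Suppose that $\k$ does not have characteristic $2$. Let $X$ be a smooth surface of degree $h$, with seven hyperplane sections, no two of which have a common component. Label them by the points of the Fano plane, and suppose that for each of the seven lines, the corresponding three curves meet in a scheme of length at least $(1-\delta)h$. Then some non-collinear triple defines a map to $\P^2$ of degree at most $20\sqrt\delta\,h$. Otherwise, Theorem \ref{t:linear} would realize the Fano matroid over $\k$.
\end{example}

\begin{proof}[Proof of Theorem \ref{t:bergman}]
A linear space realizing $\M$ is transverse and has class $\Delta_\M$. It remains to prove the inequality. Let $h_j=\deg V_j$. By \eqref{e:basis} and Lemma \ref{l:bes}, the classes $[\widetilde V_j]/h_j$ converge to $\Delta_\M$, and
\[
b_B(V_j)/h_j\longrightarrow1
\]
for every basis $B$ of $\M$. Suppose that there is a number $\delta$ with
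\[
\liminf_{j\to\infty}\nu(V_j)<\delta<\big(2r(n-r+1)\big)^{-r}.
\]
By Proposition \ref{p:circuit} and Lemma \ref{l:bes}, for infinitely many $j$ we have $c_C(V_j)\ge(1-\delta)h_j$ for every circuit $C$ of size at most $r+1$. Since $2r(n-r+1)\delta^{1/r}<1$, for large $j$ every basis of $\M$ satisfies the inequality in part (2) of Theorem \ref{t:linear}. That theorem gives vectors in $\k^{r+1}$ for which all bases of $\M$ are bases and all circuits of size at most $r+1$ are dependent. These vectors realize $\M$ over $\k$, a contradiction.
\end{proof}

\end{document}
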